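\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\mX}{\mathfrak X}
\newcommand{\mY}{\mathfrak Y}
\newcommand{\mZ}{\mathfrak Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\hTh}{\widehat\Theta}

\begin{document}

\title{A short proof of the change-point detection rate\\ in low-rank VAR processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
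\maketitle

\begin{abstract}
Low-rank vector autoregressive (VAR) models describe large systems of time series driven by a few factors. Enikeeva, Klopp and Rousselot showed that a nuclear norm penalized test detects a change in a $p\times p$ transition matrix of rank $R$ from $T$ observations once the energy of the change exceeds a multiple of $\sqrt{Rp/T}$. We give a short proof of their theorem, with the same threshold and the same dependence on all the parameters of the model. It combines elementary consequences of the optimality of the estimators with one deviation inequality for Gaussian Gram matrices. We also give a short proof of their minimax lower bound, which now yields the rate $\sqrt{p/T}$ for all $p\lesssim T$ instead of $p\lesssim\sqrt T$.
\end{abstract}

\section{Introduction}

In a vector autoregression each observation is a linear function of the previous one plus noise. In dimension $p$ the model has $p^2$ coefficients, often too many for the available sample, and a classical remedy is to restrict the rank of the transition matrix \citep{Velu1986}. The matrix can then be estimated by least squares with a nuclear norm penalty \citep{NW2011}, provided that it stays constant over time. \citet{EKR} constructed a test of this constancy and determined its detection rate. The purpose of this note is to prove their results by a simpler argument. We refer to the arXiv version of their paper as EKR.

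\subsection{Low-rank VAR model}

We observe $X_0,\dots,X_T\in\mathbb R^p$ satisfying
\begin{equation}\label{eq:model}
X_{i+1}=\Theta^{(i)}X_i+Z_{i+1},\qquad
\Theta^{(i)}=\Theta_1\mathbf 1_{\{i<\tau\}}+\Theta_2\mathbf 1_{\{i\ge\tau\}},\qquad 0\le i<T.
\end{equation}
The $Z_i$ are i.i.d.\ $\mathcal N_p(0,\Sigma_Z)$ with $\Sigma_Z\succ0$. The matrices $\Theta_1,\Theta_2$ belong to the set $\mathcal M_p(R,\gamma)$ of $p\times p$ matrices with rank at most $R$ and operator norm at most $\gamma$, where $R\ge1$ and $0<\gamma<1$. The stationary covariance matrix $\Sigma_j$ of regime $j$ solves $\Sigma_j=\Theta_j\Sigma_j\Theta_j^\T+\Sigma_Z$, and $X_0\sim\mathcal N_p(0,\Sigma_1)$ is independent of the noise.

We have $\Cov(X_i)=\Sigma_1$ for $i\le\tau$ and $\Cov(X_{\tau+k})=\Sigma_2+\Theta_2^k(\Sigma_1-\Sigma_2)(\Theta_2^k)^\T$. Together with \eqref{eq:model}, this gives for all $i$
\begin{equation}\label{eq:cov}
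\Sigma_Z\preceq\Cov(X_i)\preceq 2s\,\id_p,\qquad\text{where } s=\|\Sigma_1\|_\op\vee\|\Sigma_2\|_\op.
\end{equation}

\subsection{Related work}

Change-point localization under rank constraints is studied by \citet{Bai2023} for VAR processes and by \citet{Shi2024} for trace regression. For the testing result considered here, the only proof we know is that of EKR. They expand the test statistic for each of the two errors, separately near the endpoints and in the interior. In each of the four cases they split the nuclear norms by projections onto singular subspaces. Their proof also uses the Frobenius risk bound of \citet{NW2011}, a cone inequality and four concentration lemmas. Their lower bound requires a recursive estimate of the determinant of a block-tridiagonal matrix of order $p(T+1)$.

Several of our ingredients are known. Bounding the operator norm error through the Karush--Kuhn--Tucker (KKT) condition is an idea of EKR, who present it as a by-product and do not use it for testing. The use of Mirsky's inequality in place of projections comes from \citet{Oymak2011}. The quadratic growth of a penalized criterion around its minimizer and the combination of ``slow'' and ``fast'' rates are standard, see \citet{KLT2011} and \citet{BLT2017}. Our deviation bound follows the covering argument of \citet{NW2011} and \citet{BM2015}. The lower bound uses the second moment method \citep{IS2003} with a variant of the Rademacher prior of \citet{CN2015}, which is also the prior of EKR.

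\subsection{Our contributions}

We prove the main theorem of EKR (Theorem~\ref{th:upper}) without relying on any earlier result on VAR processes or on penalized estimators. There are three simplifications.

First, under the alternative the statistic need not be expanded. By convexity it dominates the squared distance between the two estimators. Since the jump has rank at most $2R$, operator norm errors are enough to bound this distance from below. No endpoint case arises, because a change with the required energy cannot lie within distance $p$ of an endpoint.

Second, under the null one inequality, \eqref{eq:oracle} below, controls the prediction error, the nuclear norm error and the decrease of the criterion. It does not require the Gram matrix to be well conditioned. This matters because the theorem allows segments of length close to $p$, on which the Gram matrix is nearly singular even for white noise.

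Third, stacking the observations on the noise reduces all the probabilistic estimates to a single inequality. It also covers the segment after the change, which is not stationary.

For the lower bound (Theorem~\ref{th:lower}) we let the jump map one half of the coordinates to the other half. The autoregression becomes a regression with i.i.d.\ design, and the second moment factorizes over time. This removes both the large determinant and the restriction $p\lesssim\sqrt T$.

\subsection{Notation}

We write $\|M\|_2$, $\|M\|_\op$ and $\|M\|_*$ for the Frobenius, operator and nuclear norms, $\langle\cdot,\cdot\rangle$ for the trace inner product, $\sigma_1(M)\ge\sigma_2(M)\ge\dots$ for the singular values and $\kappa(M)$ for the condition number. The symbol $\lesssim$ hides an absolute constant. We set $q(x)=\sqrt{x(1-x)}$ and $r_n=\sqrt{p/n}\vee(p/n)$.

A \emph{block} is a set $I\subseteq\{0,\dots,T-1\}$ of $n$ consecutive integers. To a block we attach the $p\times n$ matrices $\mX=(X_i)_{i\in I}$, $\mY=(X_{i+1})_{i\in I}$, $\mZ=(Z_{i+1})_{i\in I}$ and
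\[
G=\frac1n\mX\mX^\T,\qquad K=\frac1n\mZ\mX^\T,\qquad Q(M)=\frac1n\|M\mX\|_2^2=\langle MG,M\rangle .
\]

\section{Change-point detection problem}

The size of a change is measured by its \emph{energy}
\[
\mathcal E(\tau,\Theta_1,\Theta_2)=q(\tau/T)\|\Delta\|_2,\qquad \Delta=\Theta_2-\Theta_1.
\]
Given a set $\cT\subseteq\{1,\dots,T-1\}$ of candidate locations, we test $\mathrm H_0:\Theta_1=\Theta_2$ against a change of sufficiently large energy at some $\tau\in\cT$. We first recall the procedure of EKR, for which $p\le T/2$.

\subsection{Transition matrix estimation}

A candidate $t$ defines the blocks $[0,t)$ and $[t,T)$, of lengths $n_1=t$ and $n_2=T-t$. Objects attached to them carry the index $j=1,2$. Let $\hTh_j$ be any minimizer over $\mathbb R^{p\times p}$ of
\[
\varphi_j(M)=\frac1{n_j}\|\mY_j-M\mX_j\|_2^2+\pen_j(M),
\]
where, for some $\gamma_j$ with $\|\Theta_j\|_\op\le\gamma_j\le\gamma$,
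\begin{align}
\pen_j(M)&=\lambda_j\|M\|_*, & \lambda_j&=c_2\frac{\|\Sigma_j\|_\op}{1-\gamma_j}\sqrt{\frac p{n_j}}, &&\text{if } n_j>p,\label{eq:pen1}\\
\pen_j(M)&=\lambda_j\|M\mX_j\|_*, & \lambda_j&=c_1\frac{\sqrt{p\|\Sigma_Z\|_\op}}{n_j}, &&\text{if } n_j\le p.\label{eq:pen2}
\end{align}
In EKR, $c_1$ and $c_2$ are unspecified absolute constants, large enough to dominate the noise. We fix any $c_1\ge14$ and $c_2\ge576$.

In the single configuration $T=2p$, $t=p$, neither block is longer than $p$. The displayed definition of EKR then gives the first block the penalty \eqref{eq:pen2}, whereas their text and their proof give it \eqref{eq:pen1}. We follow their proof.

\subsection{Testing procedure}

The statistic measures how badly the estimator from the longer block fits the shorter one:
\[
\cF(t)=\begin{cases}\varphi_1(\hTh_2)-\varphi_1(\hTh_1),& t<T/2,\\ \varphi_2(\hTh_1)-\varphi_2(\hTh_2),& t\ge T/2.\end{cases}
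\]
The test $\psi_\alpha$ rejects $\mathrm H_0$ if $\cF(t)>H_{\alpha,t}$ for some $t\in\cT$, where
\begin{equation}\label{eq:H}
H_{\alpha,t}=C_1\frac{\kappa^2(\Sigma)\|\Sigma\|_\op}{(1-\gamma)^2}\,\frac{Rp}{Tq^2(t/T)}
\left[1+\frac2{1-\gamma}\Bigl(a_t+\frac{\log(8|\cT|/\alpha)}T\Bigr)\right].
\end{equation}
Here $a_t=p/T$ if $t\wedge(T-t)\le p$, $a_t=1$ otherwise, and $\Sigma$ is the stationary covariance matrix of the null model. Finally, let
\[
\Xi=\frac{C_2}{(1-\gamma)^3}\,\frac{\mathfrak M_1\vee\mathfrak M_2}{\mm},\qquad
\mm=\sigma_{\min}(\Sigma_Z),\qquad \mathfrak M_1=\frac{s^2}{\mm},
\]
\[
\mathfrak M_2=\max\Bigl\{\kappa^2(\Sigma_1)\|\Sigma_2\|_\op,\ \kappa^2(\Sigma_2)\|\Sigma_1\|_\op,\ \kappa^2(\Sigma)\|\Sigma\|_\op\Bigr\}.
\]
These are the quantities $H_{\alpha,t}$ and $\Xi$ of EKR, with some maxima and minima evaluated using $\Sigma,\Sigma_1,\Sigma_2\succeq\Sigma_Z$.

\begin{theorem}\label{th:upper}
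There are absolute constants $C_1,C_2$ such that the following holds. Let $\alpha,\beta\in(0,1)$ and $\log\bigl(|\cT|/(\alpha\beta)\bigr)\le p\le T/2$. Then $\psi_\alpha$ has level $\alpha$. If $\tau\in\cT$ and $\Theta_1,\Theta_2\in\mathcal M_p(R,\gamma)$ satisfy
\begin{equation}\label{eq:energy}
\mathcal E^2(\tau,\Theta_1,\Theta_2)\ge\Xi\,\frac{Rp}T,
\end{equation}
then its type II error is smaller than $\beta$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:I} and a union bound show that the type I error is at most $|\cT|e^{-p}\le\alpha$. By Lemma~\ref{lem:II}, the type II error is smaller than $e^{-p}\le\beta$.
\end{proof}

\begin{remark}
Theorem~1 of EKR assumes \eqref{eq:energy} with the extra factor $1+T^{-1}\log(64|\cT|/(\alpha\beta))$ on the right, so it follows from Theorem~\ref{th:upper}. Their proof also takes $\tau\in\cT$ and indexes the change as in \eqref{eq:model}. Their model display puts the change one step later, and they suggest a dyadic grid in a remark. Both variants are treated in Remark~\ref{rem:grid}.
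\end{remark}

The next result shows that no test can improve the dependence on $p$ and $T$. Its notation is defined in Appendix~\ref{app:def}.

\begin{theorem}\label{th:lower}
Fix $\alpha,\gamma\in(0,1)$ and $h_*>0$. Let $p,T\to\infty$ with $h_*\le\tau/T\le1-h_*$, and let $\rho=o\bigl(\sqrt{p/T}\wedge1\bigr)$. Then, for any $R\ge1$ and any $\Sigma_Z\succ0$,
\[
\liminf_{p,T\to\infty}\ \inf_{\psi\in\Psi_\alpha}\beta(\psi,\rho)\ge1-\alpha .
\]
\end{theorem}

Theorem~2 of EKR is the case $\rho=o\bigl(\sqrt{p/T}\wedge T^{-1/4}\bigr)$. For bounded $\Xi$, Theorems~\ref{th:upper} and~\ref{th:lower} match up to a factor $\sqrt R$ in the whole range of Theorem~\ref{th:upper}.

\appendix

\section{Definitions from minimax testing theory}\label{app:def}

A test $\psi$ is a measurable function of $(X_0,\dots,X_T)$ with values in $\{0,1\}$. Its type I error is $\P\{\psi=1\}$ when $\Theta_1=\Theta_2$, and its type II error is $\P\{\psi=0\}$ when $\Theta_1\ne\Theta_2$. The set $\Psi_\alpha$ consists of the tests whose type I error is at most $\alpha$ throughout $\mathcal M_p(R,\gamma)$. For a given $\tau$, we write $\beta(\psi,\rho)$ for the supremum of the type II error over all $\Theta_1,\Theta_2\in\mathcal M_p(R,\gamma)$ with $\mathcal E(\tau,\Theta_1,\Theta_2)\ge\rho$.

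\section{Proof of the upper bound}

Both lemmas rest on the deterministic Proposition~\ref{prop:det} and on the deviation bounds of Appendix~\ref{app:aux}. On a block where $\mY=\Theta\mX+\mZ$, expanding the square gives
\begin{equation}\label{eq:expand}
\varphi(\Theta+M)-\varphi(\Theta)=Q(M)-2\langle K,M\rangle+\pen(\Theta+M)-\pen(\Theta).
\end{equation}

\begin{lemma}[Type I error]\label{lem:I}
Let $p\le T/2$ and $\Theta_1=\Theta_2=\Theta\in\mathcal M_p(R,\gamma)$. If $C_1$ is a large enough absolute constant, then $\P\{\cF(t)>H_{\alpha,t}\}\le e^{-p}$ for every $t$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_{\min}(\Sigma)$, $\kappa=\kappa(\Sigma)$ and $v=\|\Sigma\|_\op/(1-\gamma)$. Unprimed symbols refer to the block whose criterion appears in $\cF(t)$, and primed symbols to the other block. Thus $n'\ge n\vee p$, the primed block has the penalty \eqref{eq:pen1}, and
\begin{equation}\label{eq:r}
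r_{n'}\le r_n,\qquad r_nr_{n'}\le p/n.
\end{equation}
With $D=\hTh'-\Theta$ we have
\[
\cF(t)=\bigl[\varphi(\Theta)-\min\varphi\bigr]+\bigl[\varphi(\Theta+D)-\varphi(\Theta)\bigr]=:A+B.
\]

Apply Lemma~\ref{lem:block} to both blocks, with $b=\|\Sigma\|_\op$ and $g=\gamma_j$. If $n\le p$, apply also Lemma~\ref{lem:gram} to $\mZ$ with $a=\|\Sigma_Z\|_\op$, which gives $\|\mZ\|_\op^2\le49p\|\Sigma_Z\|_\op$. We work on the intersection of these events, whose complement has probability at most $3e^{-3p}\le e^{-p}$.

On a block with the penalty \eqref{eq:pen1}, the quantity $\varepsilon$ of Lemma~\ref{lem:block} is at most $\lambda/4$ because $c_2\ge576$. Since $\E G=\Sigma$, Proposition~\ref{prop:det}(ii) applies to such a block. For either penalty,
\begin{equation}\label{eq:penbound}
2|\langle K,M\rangle|\le\pen(M)\lesssim vr_n\|M\|_*\qquad\text{for all }M.
\end{equation}
For \eqref{eq:pen1} this follows from $\|K\|_\op\le\lambda/4$. For \eqref{eq:pen2}, the first inequality follows from $n|\langle K,M\rangle|\le\|\mZ\|_\op\|M\mX\|_*$ and $c_1\ge14$, and the second from $\|\mX\|_\op^2\le145vp$ and $\|\Sigma_Z\|_\op\le v$.

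Consider the term $A$. If $n>p$, then $A\le2R\lambda^2/\sigma$ by \eqref{eq:oracle}. If $n\le p$, then \eqref{eq:expand}, \eqref{eq:penbound} and $\pen(\Theta+M)\ge\pen(M)-\pen(\Theta)$ give $A\le2\,\pen(\Theta)\lesssim vRp/n$. As $v\ge\sigma$, in both cases $A\lesssim v^2Rp/(\sigma n)$.

Consider the term $B$. Proposition~\ref{prop:det}(ii) on the primed block gives
\[
Q'(D)\lesssim\frac{Rv^2r_{n'}^2}\sigma,\qquad \|D\|_*\lesssim\frac{Rvr_{n'}}\sigma,\qquad \|D\|_2^2\le\|D\|_\op\|D\|_*\le4\kappa\|D\|_* .
\]
Moreover, $\|G-G'\|_\op\le\|G-\Sigma\|_\op+\|G'-\Sigma\|_\op\lesssim vr_n$. By \eqref{eq:expand}, \eqref{eq:penbound} and \eqref{eq:r},
\begin{align*}
B\le Q(D)+2\,\pen(D)&\le Q'(D)+\|G-G'\|_\op\|D\|_2^2+2\,\pen(D)\\
&\lesssim\frac{\kappa v^2}\sigma Rr_nr_{n'}\le\frac{\kappa v^2}\sigma\,\frac{Rp}n .
\end{align*}
Since $\kappa v^2/\sigma=\kappa^2\|\Sigma\|_\op/(1-\gamma)^2$ and $n\ge Tq^2(t/T)$, we obtain $A+B\le H_{\alpha,t}$ for $C_1$ large enough.
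\end{proof}

\begin{lemma}[Type II error]\label{lem:II}
Let $C_2\ge(12c_2)^2\vee57C_1$. Under the assumptions of Theorem~\ref{th:upper}, including \eqref{eq:energy}, we have $\P\{\cF(\tau)\le H_{\alpha,\tau}\}<e^{-p}$.
\end{lemma}

\begin{proof}
Split the sample at $t=\tau$. Put $N=Tq^2(\tau/T)\le n_1\wedge n_2$ and $\eta=\frac{c_2s}{1-\gamma}\sqrt{p/N}$. Condition \eqref{eq:energy} reads $\|\Delta\|_2^2\ge\Xi Rp/N$. Using the term $\mathfrak M_1$ of $\Xi$ and $\|\Theta_j\|_2\le\sqrt R$, we get
\begin{equation}\label{eq:eta}
12\sqrt R\,\eta/\mm\le\|\Delta\|_2\le2\sqrt R .
\end{equation}
Hence $\eta\le\mm/6$, and $N>p$ because $s\ge\mm$. So both blocks have the penalty \eqref{eq:pen1}, with $\lambda_j\le\eta$.

By \eqref{eq:cov}, we have $\E G_j\succeq\mm\,\id_p$, and Lemma~\ref{lem:block} applies to both blocks with $b=2s$, $g=\gamma$ and $\varepsilon\le\eta/2$. Thus, outside an event of probability $2e^{-3p}<e^{-p}$,
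\[
\|K_j\|_\op\le\frac\eta2\qquad\text{and}\qquad G_j\succeq\frac\mm2\,\id_p,\qquad j=1,2.
\]
Then \eqref{eq:kkt} yields $\|\hTh_j-\Theta_j\|_\op\le2\eta/\mm$. Let $\Pi$ be the orthogonal projector onto the column space of $\Delta$. Its rank is at most $2R$, so by \eqref{eq:eta}
\[
\|\hTh_2-\hTh_1\|_2\ge\|\Pi(\hTh_2-\hTh_1)\|_2\ge\|\Delta\|_2-\sqrt{2R}\,\frac{4\eta}\mm\ge\frac12\|\Delta\|_2 .
\]
Now \eqref{eq:growth} gives
\[
\cF(\tau)\ge\frac\mm2\|\hTh_2-\hTh_1\|_2^2\ge\frac\mm8\|\Delta\|_2^2\ge\frac{C_2\,\mathfrak M_2}{8(1-\gamma)^3}\,\frac{Rp}N .
\]
Since $\log(8|\cT|/\alpha)\le4p\le2T$, the square bracket in \eqref{eq:H} is at most $7/(1-\gamma)$. As $C_2>56C_1$, we conclude that $\cF(\tau)>H_{\alpha,\tau}$.
\end{proof}

\begin{remark}\label{rem:grid}
The same proof works for a split $t\ne\tau$. Suppose that $t<\tau$, and let $S=n_2^{-1}\sum_{t\le i<\tau}X_iX_i^\T$. Applying \eqref{eq:kkt} with $\mY_2-\Theta_2\mX_2$ as the noise matrix gives
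\[
\|(\hTh_2-\Theta_2)G_2+\Delta S\|_\op\le\|K_2\|_\op+\lambda_2/2 .
\]
Each case below uses one more event, so the type II error is at most $3e^{-3p}<e^{-p}$.

(a) Let $\tau=t+1$, with the energy and $N$ computed at $t\in\cT$, as in the model display of EKR. Lemma~\ref{lem:gram} with $n=1$ gives $\|X_t\|_2^2\le98sp$, whence $\|\Delta S\|_\op\le196sp/N\le\eta$. The proof goes through with $2\eta$ and $4C_2$ in place of $\eta$ and $C_2$. So Theorem~\ref{th:upper} holds for this indexing too.

(b) Let $\cT=\{2^k,\,T-2^k:1\le 2^k\le T/2\}$ and $\tau\notin\cT$. Assume $\tau\le T/2$; otherwise exchange the two blocks. Choose $t\in\cT$ with $\tau/2\le t<\tau$. Then $n_j\ge N/2$, so we replace $\eta$ by $\sqrt2\eta$. By the last display, the role of $\Delta$ is played by $\widetilde\Delta=\Delta(G_2-S)G_2^{-1}$, of rank at most $2R$. Lemma~\ref{lem:block} on $[t,T)$ and on $[\tau,T)$ gives $\|G_2\|_\op\le3s$ and $G_2-S\succeq\frac\mm4\id_p$, so $\|\widetilde\Delta\|_2\ge\mm\|\Delta\|_2/(12s)$. Hence the dyadic grid detects a change at any location if \eqref{eq:energy} holds with $288(s/\mm)^2\,\Xi$ in place of $\Xi$.
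\end{remark}

\section{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Put $d=\lfloor p/2\rfloor$, $n=T-\tau$, $\delta=\rho/q(\tau/T)$ and $\mu=n\delta^2/d$. By assumption $\delta\to0$ and $\mu\to0$, so we may suppose that $\delta\le\gamma\wedge\frac12$ and $\mu<\frac12$.

\medskip\noindent\emph{Step 1. Prior on the jump matrix.}
Rotating the observations and multiplying them by a scalar does not change the problem. We may therefore assume that $\Sigma_Z$ is diagonal with nonincreasing entries, the $d$th being equal to one. Let $u$ and $w$ be independent vectors, supported on $\{1,\dots,d\}$ and $\{d+1,\dots,2d\}$ respectively, whose nonzero entries are independent and uniform on $\{\pm d^{-1/2}\}$. Take $\Theta_1=0$ and $\Theta_2=\delta uw^\T$. Both matrices lie in $\mathcal M_p(R,\gamma)$, and the energy equals $\rho$.

\medskip\noindent\emph{Step 2. Reduction to a second moment.}
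Let $\P_0$ be the law of the data when $\Theta_1=\Theta_2=0$, so that the $X_i$ are i.i.d.\ $\mathcal N_p(0,\Sigma_Z)$. The likelihood ratio with respect to $\P_0$ is
\[
L_{u,w}=\prod_{i=\tau}^{T-1}\exp\Bigl\{\delta(w^\T X_i)\,u^\T\Sigma_Z^{-1}X_{i+1}-\frac{\delta^2}2(w^\T X_i)^2\,u^\T\Sigma_Z^{-1}u\Bigr\}.
\]
Let $L$ be its average over $(u,w)$. For every $\psi\in\Psi_\alpha$,
\[
\beta(\psi,\rho)\ge\E_0[(1-\psi)L]\ge1-\alpha-\E_0|L-1|\ge1-\alpha-(\E_0L^2-1)^{1/2}.
\]

\medskip\noindent\emph{Step 3. Bound on the second moment.}
Let $(\tilde u,\tilde w)$ be an independent copy of $(u,w)$, and set $x=u^\T\Sigma_Z^{-1}\tilde u$ and $y=w^\T\Sigma_Z\tilde w$. These are independent Rademacher sums, each with $d$ coefficients in $[0,1/d]$. Hence $|x|,|y|\le1$ and $\E e^{\theta x}\vee\E e^{\theta y}\le e^{\theta^2/(2d)}$ for all real $\theta$.

Fix $u,w,\tilde u,\tilde w$. Under $\P_0$ the first $d$ coordinates of the observations are independent of all the variables $w^\T X_i$ and $\tilde w^\T X_i$. Integrating these coordinates first, we get
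\[
\E_0[L_{u,w}L_{\tilde u,\tilde w}]=\Bigl(\E_0\exp\{a(w^\T X_0)(\tilde w^\T X_0)\}\Bigr)^n,\qquad a=\delta^2x\in[-\tfrac14,\tfrac14].
\]
The Gaussian variables $w^\T X_0$ and $\tilde w^\T X_0$ have a common variance $\nu\le1$ and covariance $y$. Their product is thus distributed as $\frac{\nu+y}2\xi_1^2-\frac{\nu-y}2\xi_2^2$, with $\xi_1,\xi_2$ independent and standard normal. Since $-\log(1-z)\le z+z^2$ for $|z|\le\frac12$,
\[
\E_0[L_{u,w}L_{\tilde u,\tilde w}]=\bigl[(1-a(\nu+y))(1+a(\nu-y))\bigr]^{-n/2}\le e^{nay+2na^2}.
\]
The average of the right-hand side over $y$ is at most $\exp\{(\mu^2+4\delta^2\mu)dx^2/2\}\le e^{\mu dx^2}$. Therefore, with $\xi$ standard normal and independent of $x$,
\[
\E_0L^2\le\E e^{\mu dx^2}=\E e^{\sqrt{2\mu d}\,\xi x}\le\E e^{\mu\xi^2}=(1-2\mu)^{-1/2}\to1 .
\]
Together with Step~2, this proves the theorem.
\end{proof}

\section{Results on the estimation of the transition matrix}

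The following statement holds for arbitrary $p\times n$ matrices $\mX$ and $\mZ$. Its proof uses the inequality of \citet{Mirsky1960}: $\sum_i|\sigma_i(A)-\sigma_i(B)|\le\|A-B\|_*$ for any two matrices of the same size.

\begin{prop}\label{prop:det}
Let $\mY=\Theta\mX+\mZ$ and $\lambda>0$. Let $\hTh$ minimize $\varphi(M)=n^{-1}\|\mY-M\mX\|_2^2+\lambda\|M\|_*$, and put $D=\hTh-\Theta$.
\begin{enumerate}
\item[(i)] For every matrix $M$,
\begin{gather}
\|DG-K\|_\op\le\lambda/2,\label{eq:kkt}\\
\varphi(M)-\varphi(\hTh)\ge Q(M-\hTh).\label{eq:growth}
\end{gather}
\item[(ii)] Let $\Theta\in\mathcal M_p(R,\gamma)$, and let $\Sigma\succ0$ have smallest eigenvalue $\sigma$ and condition number $\kappa$. Assume that $\|G-\Sigma\|_\op\vee\|K\|_\op\le\lambda/4$ and $\|\mY\|_\op^2/n\le2\|\Sigma\|_\op+\lambda$. Then $\|D\|_\op\le4\kappa$ and
\begin{equation}\label{eq:oracle}
\bigl[\varphi(\Theta)-\varphi(\hTh)\bigr]+Q(D)+\frac\lambda2\|D\|_*\le\frac{2R\lambda^2}\sigma .
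\end{equation}
The three terms on the left are nonnegative.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The KKT condition reads $2(DG-K)+\lambda V=0$, where $V$ is a subgradient of the nuclear norm at $\hTh$. Since $\|V\|_\op\le1$, we get \eqref{eq:kkt}. Expanding the square around $\hTh$ gives
\[
\varphi(M)-\varphi(\hTh)=Q(M-\hTh)+\lambda\bigl(\|M\|_*-\|\hTh\|_*-\langle V,M-\hTh\rangle\bigr),
\]
and the last term is nonnegative by the definition of a subgradient.

(ii) If $\lambda\le\sigma$, then $G\succeq\frac34\sigma\,\id_p$, and \eqref{eq:kkt} gives $\|D\|_\op\le\lambda/\sigma\le1$.

If $\lambda>\sigma$, let $u$ be a leading left singular vector of $\hTh$, and compare $\hTh$ with $M=(\id_p-uu^\T)\hTh$. We have $\|M\|_*=\|\hTh\|_*-\|\hTh\|_\op$ and the orthogonal decomposition
\[
\mY-M\mX=(\id_p-uu^\T)(\mY-\hTh\mX)+uu^\T\mY .
\]
Hence $0\le\varphi(M)-\varphi(\hTh)\le\|\mY\|_\op^2/n-\lambda\|\hTh\|_\op$, which gives $\|\hTh\|_\op\le2\kappa+1$.

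In both cases $\|D\|_\op\le4\kappa$ and $1\wedge\|D\|_\op\le\lambda/\sigma$. Mirsky's inequality for $\Theta$ and $-D$ now gives
\[
\|\Theta\|_*+\|D\|_*-\|\Theta+D\|_*\le2\sum_i\sigma_i(\Theta)\wedge\sigma_i(D)\le2R\lambda/\sigma .
\]
Substituting this bound and $2\langle K,D\rangle\le\frac\lambda2\|D\|_*$ into \eqref{eq:expand} with $M=D$ yields \eqref{eq:oracle}.
\end{proof}

\section{Auxiliary results}\label{app:aux}

We use two classical facts. If $\xi_1,\dots,\xi_n$ are i.i.d.\ standard normal, $0\le a_i\le a$ and $x>0$, then
\begin{equation}\label{eq:LM}
\P\Bigl\{\Bigl|\sum_{i=1}^na_i(\xi_i^2-1)\Bigr|>2a\sqrt{nx}+2ax\Bigr\}\le2e^{-x}
\end{equation}
\citep[Lemma~1]{LM2000}. The unit sphere of $\mathbb R^d$ contains a set $\mathcal S$ of at most $9^d$ points such that $\|A\|_\op\le2\max_{w\in\mathcal S}|w^\T Aw|$ for every symmetric matrix $A$ \citep[Lemmas~5.2 and~5.4]{Vershynin2012}.

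\begin{lemma}\label{lem:gram}
Let $W$ be a $d\times n$ matrix with centered jointly Gaussian entries, where $d\le2p$. Assume that $\|\Cov(W^\T w)\|_\op\le a$ for every unit vector $w$. Then, with probability at least $1-e^{-3p}$,
\[
\frac1n\|WW^\T-\E WW^\T\|_\op\le48\,ar_n .
\]
\end{lemma}

\begin{proof}
For a unit vector $w$, the variable $\|W^\T w\|_2^2$ is distributed as $\sum_ia_i\xi_i^2$ with $0\le a_i\le a$. By \eqref{eq:LM} with $x=9p$, it deviates from its mean by more than $24anr_n$ with probability at most $2e^{-9p}$. Take a union bound over $\mathcal S$ and use $2\cdot9^{2p}e^{-9p}\le e^{-3p}$.
\end{proof}

\begin{lemma}\label{lem:block}
Consider a block of length $n$ of the process \eqref{eq:model} on which $\|\Theta^{(i)}\|_\op\le g<1$ and $\|\Cov(X_i)\|_\op\le b$. Put $\varepsilon=144\,br_n/(1-g)$. Then, with probability at least $1-e^{-3p}$,
\[
\|G-\E G\|_\op\le\varepsilon,\qquad\|K\|_\op\le\varepsilon,\qquad\|\mX\|_\op^2\le n(b+\varepsilon).
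\]
If $\Theta^{(i)}$ is constant on the block, then $\|\mY\|_\op^2\le2n(b+\varepsilon)$ on the same event.
\end{lemma}

\begin{proof}
Let $v=b/(1-g)$ and let $u\in\mathbb R^p$ be a unit vector. For $i\ge k$ in the block we have $\E X_iX_k^\T=\Theta^{(i-1)}\cdots\Theta^{(k)}\Cov(X_k)$, so the entries of $\Cov(\mX^\T u)$ are bounded in absolute value by $bg^{|i-k|}$. Summing over a row gives $\|\Cov(\mX^\T u)\|_\op\le2v$. By \eqref{eq:cov}, we also have $\|\Cov(\mZ^\T u)\|_\op\le\|\Sigma_Z\|_\op\le b\le v$.

Let $W$ be the $2p\times n$ matrix obtained by stacking $\mX$ on $\mZ$. For a unit vector $w=(w_1,w_2)$, the triangle inequality for standard deviations gives
\[
\|\Cov(W^\T w)\|_\op\le\bigl(\sqrt{2v}\,\|w_1\|_2+\sqrt v\,\|w_2\|_2\bigr)^2\le3v .
\]
Since $Z_{i+1}$ is independent of $X_i$, we have $\E K=0$. So Lemma~\ref{lem:gram} shows that, with the stated probability, the matrices
\[
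\frac1nWW^\T=\begin{pmatrix}G&K^\T\\K&\mZ\mZ^\T/n\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\E G&0\\0&\Sigma_Z\end{pmatrix}
\]
differ by at most $\varepsilon$ in operator norm. This gives the bounds on $G$ and $K$, as well as $\|\mX\|_\op^2\le\|W\|_\op^2\le n(b+\varepsilon)$. Finally, if $\Theta^{(i)}=\Theta$ on the block, then $\mY=(\Theta\ \ \id_p)\,W$ and $\|(\Theta\ \ \id_p)\|_\op^2\le2$.
\end{proof}

\end{document}
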